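# Stretching a collapsed polymer in two dimensions: a first-order transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unfolding of a collapsed polymer by a force is generally held to be continuous in $d=2$. We prove that it is first order, at all sufficiently low temperatures $T$, for the self-avoiding walk with nearest-neighbour attraction on the Manhattan square lattice. All shapes, overhangs and holes are included. The critical force is $1+(\mathcal G/\pi)T+O(Te^{-2/T})$, where $\mathcal G$ is Catalan's constant, and the extension per monomer jumps from $0$ to $1-O(e^{-2/T})$. The jump is caused by the entropy of the interior of the globule, which binds its two edges. A field-theoretic argument, which is not a proof, extends the first-order character to the unoriented lattice and to every $T<T_\theta$. It also explains why simulations have seen a continuous transition.

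---

Single-molecule experiments on polymers in a poor solvent find a plateau in the force–extension curve [1]. This is the signature of a first-order transition, at which a globule coexists with a stretched strand [2]. In $d=2$ the accepted picture is different. Marenduzzo, Maritan, Rosa and Seno [3] observed that the ground states of an attractive self-avoiding walk (SAW) form a degenerate family of rectangles at the unfolding force. Using also transfer matrices and real-space renormalization, they concluded that the transition is second order in $d=2$ and first order in $d>2$.

Simulations [4,5] agree with this, as do exact solutions for partially directed walks [6]. An early bond-fluctuation study reported a first-order transition [7], which Ref. [4] did not find on the square lattice. First order has been proved for attractive random walks in every $d\ge2$ [8], but these have no excluded volume. We know of no proof of either order for a planar SAW that can move in all four directions.

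Here we give such a proof, and the order is not the expected one. We keep the Hamiltonian of Ref. [3] and put it on the Manhattan lattice, a standard setting for polymer collapse [9]. We first bound the entropy of compact configurations with a transfer matrix. We then control the thermal vacancies in a globule of arbitrary shape, and solve the stretched phase by a renewal equation. Finally we turn to the unoriented lattice.

Let even rows of $\mathbb Z^2$ point east, odd rows west, even columns north and odd columns south. A SAW of $N$ sites starts at the origin and follows the arrows. With $\beta=1/T$,

$$Z_N(f,T)=\sum_{\rm SAW}e^{\beta(b+fR_x)},\tag{1}$$

where $b$ counts non-consecutive neighbouring sites and $R_x$ is the horizontal end-to-end displacement.

Our result is the following. *There is a $T_0>0$ such that, for $T\le T_0$, the limit $\mathcal F=\lim N^{-1}\log Z_N$ exists for all $f\ge0$. It is constant for $f\le f_c$ and analytic for $f>f_c$, where*

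$$f_c=1+sT+O(Te^{-2/T}),\qquad s=\mathcal G/\pi=0.29156\ldots,\tag{2}$$

*and*

$$\lim_{N\to\infty}\frac{\langle R_x\rangle}{N}=\begin{cases}0,&0<f<f_c,\\ 1-O(e^{-2/T}),&f>f_c.\end{cases}\tag{3}$$

Throughout the proof, $C$ and the constants in $O(\cdot)$ do not depend on $T$, $f$ or any shape.

We start from the ground states. Let $S$ be the set of occupied sites and $P(S)$ the number of occupied–vacant neighbour pairs. Then

$$b=N+1-P(S)/2.\tag{4}$$

At $f=1$, a rectangle of thickness $\ell$ crossed from end to end has $b+R_x=N-\ell$. Rods and thick strips therefore have the same energy per unit length. This is the degeneracy found in Ref. [3], and it leaves the decision to the entropy.

To count configurations we need some geometry. The plaquettes around which the arrows run anticlockwise form a square lattice $\mathbb L$ of spacing 2, and the clockwise ones form its dual $\mathbb L^*$. Every other plaquette has two sources and two sinks, and we call it a *switch*. It is the midpoint of an edge of $\mathbb L$ and of the dual edge. A switch is *open* if its steps are parallel to its $\mathbb L$ edge, and *closed* otherwise.

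Each site is entered through one switch and left through another. The *end switches* of a walk are the entry switch of its first site and the exit switch of its last. If they coincide, the walk is a polygon with one step removed. A *chain* will mean a polygon, or a walk with distinct end switches.

A chain occupies one or three corners of an end switch. In any other switch it occupies no corner, two adjacent corners, or all four. Counting sources and sinks then shows that a finite connected cluster of vacant sites meets both end switches or neither. In the second case we call it a *hole*. The boundary of a hole is a simple closed curve, because $S$ is connected, and it passes straight through switches. It is therefore a cycle $\Gamma$ of $\mathbb L$ or $\mathbb L^*$, which we regard as a set of $|\Gamma|$ switches.

The *hull* $\Lambda$ of a chain is $S$ together with its holes, with the end sites marked. It is simply connected or an annulus. Writing $P=P(\Lambda)$, we have $P(S)=P+2\sum|\Gamma|$. Let $\Lambda^\circ$ be the set of plaquettes with all four corners in $\Lambda$, and $E$ the set of switches in $\Lambda^\circ$. The steps in switches outside $E$ are fixed by $\Lambda$. A *filling* is a chain with hull $\Lambda$ and no holes, and $\tau(\Lambda)$ is the number of fillings.

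Fillings are spanning trees [10]. Draw each site of $\Lambda$ as a segment between its two switches, and outside $E$ join the segments as the fixed steps prescribe. For a walk, close the figure with an arc through the vacant cluster that meets the end switches. This gives a connected plane graph whose vertices of degree four are the switches of $E$, with incoming and outgoing arrows alternating around them. Colour a face black if it lies to the left of its arrows, and white otherwise.

The fillings are the resolutions of these vertices into one curve. Their open switches are the spanning trees of the graph $G_\Lambda$ whose vertices are the black faces and whose edges are $E$. This graph is the subgraph $E$ of $\mathbb L$ with some *boundary vertices* identified. A boundary vertex is one shared by a switch in $E$ and a switch outside $E$, and there are at most $P$ of them.

Temperley's map [11] now turns trees into dimers. Each face is a single circulating plaquette of $\Lambda^\circ$, apart from the outer face and the faces bordering the arc. Conversely, each such plaquette is a face, apart from at most one next to each end.

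Root the tree and its dual at the two faces bordering the arc. For a polygon, use the outer face and any face of the other colour. Match every other face with the first switch on its way to the root. This map is injective and uses each switch once. For an annulus, record and discard the switch matched to the outer face. What remains is a dimer covering of a set $U$, obtained from $\Lambda^\circ$ by deleting at most three plaquettes. If $M(U)$ is the number of such coverings,

$$\tau(\Lambda)\le|\Lambda|\max_U M(U).\tag{5}$$

We bound $M(U)$ by a transfer matrix, for any $U$. Split each column of $U$ into maximal vertical runs. For a run of length $m$, the dimer transfer matrix [12] complements the set of plaquettes covered from the left, which is a unitary operation, and then applies $\exp\sum_{i<m}\sigma_i^-\sigma_{i+1}^-$.

A Jordan–Wigner transformation and an orthogonal change of modes turn the exponent into $\sum_{j\le m/2}a_jd_jd_j'$. Here $d_j,d_j'$ annihilate distinct fermion modes and $a_j=2\cos[j\pi/(m+1)]$. The factor $e^{a\,dd'}$ has norm $a/2+\sqrt{1+a^2/4}$. The norm $\lambda_m$ of the transfer matrix is thus given by

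$$\log\lambda_m=\sum_{j=1}^{\lfloor m/2\rfloor}\varphi\Big(\frac{j\pi}{m+1}\Big),\qquad \varphi(v)=\operatorname{arsinh}\cos v.\tag{6}$$

Since $M(U)$ is a matrix element of a product of tensor products of these matrices and of projections, $M(U)\le\prod_{\rm runs}\lambda_m$.

On $[0,\pi/2]$ the function $\varphi$ is concave, with integral $\mathcal G$. Compare this integral with the area of the inscribed polygon whose nodes are $0$, the points in (6), and $\pi/2$. For odd $m$ this gives $\log\lambda_m\le s(m+1)-\varphi(0)/2$. For even $m$ the right side gains a quarter of the last term of (6), which is at most $\frac14\operatorname{arsinh}\frac12$. Now $\varphi(0)/2-s-\frac14\operatorname{arsinh}\frac12=0.0288\ldots$, so

$$\log\lambda_m\le sm-\delta\quad\text{for all }m\ge1,\qquad\delta=1/40.\tag{7}$$

If $\Lambda^\circ$ meets $n$ columns of plaquettes, it follows that

$$\log\tau(\Lambda)\le s|\Lambda^\circ|-\delta(n-3)+\log|\Lambda|.\tag{8}$$

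Every thick column loses at least $\delta$ in entropy, whereas a rod, which has no plaquettes, loses nothing.

We also need a lower bound for the polygon hull $\operatorname{int}\Gamma$ enclosed by a cycle. Here $\tau$ is the determinant of the Dirichlet Laplacian on the set $V$ of vertices of the lattice of $\Gamma$ lying strictly inside $\Gamma$. Let $\Delta$ be the Laplacian of the infinite lattice. For each normalized Dirichlet eigenvector $\phi$, Jensen's inequality gives $\log\langle\phi,\Delta\phi\rangle\ge\langle\phi,(\log\Delta)\phi\rangle$. Summing, $\log\tau\ge|V|(\log\Delta)_{00}=4s|V|$. Each site is a corner of exactly one vertex of that lattice, so

$$\log\tau(\operatorname{int}\Gamma)\ge s|\operatorname{int}\Gamma|-4s|\Gamma|.\tag{9}$$

We come now to the holes. They shift the bulk free energy by an exponentially small amount. In a thick globule even this outweighs the surface term in (8), so the shift must be extracted exactly. Define

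$$W_y(\Lambda)=\sum_{\text{chains with hull }\Lambda}y^N\prod_{\rm holes}e^{-\beta|\Gamma|},\qquad w_y(\Gamma)=\frac{e^{-\beta|\Gamma|}}{W_y(\operatorname{int}\Gamma)}.\tag{10}$$

As in Pirogov–Sinai theory [13], multiply and divide by $W_y(\operatorname{int}\Gamma)$ for every hole, and repeat inside the refilled holes. Then $y^{-|\Lambda|}W_y(\Lambda)$ becomes a sum over families $H$ of non-crossing cycles with no common switch. The term for $H$ is $\prod w_y(\Gamma)$ times a number of states of $E$. These are the states in which every switch of $H$ is parallel to its cycle and each of the $|H|+1$ regions contains exactly one curve.

Mark one switch on each cycle, by a translation-invariant rule, and flip the marked switches. The curves merge into a filling in which $H$ is *present*. By this we mean that the unmarked switches of $H$ are parallel to their cycles and the marked ones are not.

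Conversely, suppose that a family of cycles in $E$ with no common switch is present in a filling. Two of its cycles on $\mathbb L$ share at most one vertex, since otherwise the tree would contain a loop. The same holds on $\mathbb L^*$, and cycles on different lattices can cross only at a switch. The family is therefore non-crossing. Flipping back produces at most $|H|+1$ curves, hence exactly one in each region. For simply connected hulls we conclude that

$$W_y(\Lambda)=y^{|\Lambda|}\,\tau(\Lambda)\,Q_\Lambda(w_y),\qquad Q_\Lambda(w)=\sum_H\operatorname{Prob}_{G_\Lambda}(H\text{ present})\prod_{\Gamma\in H}w(\Gamma).\tag{11}$$

The sum runs over all families in $E$ with no common switch, and Prob refers to the uniform spanning tree. For an annulus, the cycles around the central cluster add non-negative terms, so the first relation holds with $\le$.

The central estimate says that $Q_\Lambda$ has only a small surface term. *Let $w\ge0$ be invariant under translations by $2\mathbb Z^2$, and suppose that $\sum_{\Gamma\ni e}|\Gamma|w(\Gamma)\le\varepsilon\le1/12$ for every switch $e$. Then there is a $p(w)\in[0,\varepsilon]$ such that, for every hull,*

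$$\log Q_\Lambda(w)=p(w)|\Lambda|+O(\varepsilon P).\tag{12}$$

Correlations in the tree decay only algebraically, so we avoid a cluster expansion. We use instead a consequence of the Feder–Mihail theorem [14]. If two vertices of a connected graph are identified, the uniform spanning trees before and after can be coupled so that the second is the first with one edge removed. For maximal forests of a disconnected graph, an identification therefore changes at most one edge. We combine this with a coupling of birth-and-death processes, in the spirit of Ref. [15].

Let $B$ be a large box of $\mathbb L$ containing $E$. For $G=G_\Lambda$ or $G=B$, and $0<u\le1$, give $H$ a probability proportional to $\operatorname{Prob}_G(H\text{ present})\prod uw(\Gamma)$. This measure is reversible for the following process. Each cycle dies at rate 1, and a cycle $\Gamma$ sharing no switch with $H$ is born at rate

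$$u\,w(\Gamma)\operatorname{Prob}_G(\Gamma\text{ present}\mid H\text{ present}).$$

Run the process $H$ on $G_\Lambda$ together with the process $H'$ on $B$. Common cycles die simultaneously, and simultaneous births occur at the smaller of the two rates. Let $D$ be the total length of the cycles that meet $E$ and belong to only one of $H,H'$.

Given $H$ and $H'$, the two conditioned trees can be coupled so that they differ on at most $2P+5D$ switches of $E$. To see this, let $F$ be the part of $E$ not used by $H\cup H'$. Let $G_0$ be the graph with edge set $F$ in which the endpoints of each open switch of $H\cap H'$ are identified. Condition either tree further on all switches outside $F$. It is then uniform on a graph obtained from $G_0$ by identifications among boundary vertices and endpoints of switches counted in $D$. At most $P+2D$ identifications are needed, so each tree is within $P+2D$ edges of the uniform maximal forest of $G_0$. On $E\setminus F$ the trees differ at most $D$ times, which proves the claim.

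Births can increase $D$ in three ways:

- A cycle in $E$ shares a switch with a cycle counted in $D$. These contribute at most $u\varepsilon D$ to the growth rate.
- A cycle in $E$ has unequal birth rates because the coupled trees can differ on it. These contribute at most $u\varepsilon(2P+5D)$.
- A cycle of $B$ meets both $E$ and its complement. It contains one of $O(P)$ given switches, so these contribute $O(u\varepsilon P)$.

Deaths reduce $D$ at rate $D$. Since $6\varepsilon\le1/2$, a stationary state of the coupled process has

$$\langle D\rangle=O(u\varepsilon P).\tag{13}$$

Now $u\partial_u\log Q_\Lambda(uw)=\langle|H|\rangle$. Also, $|H|$ differs by at most $D$ from the number of cycles of $H'$ whose marked switch lies in $E$. The mean number of cycles of $H'$ marked at a given switch is at most $u\varepsilon$. Integrating against $du/u$ gives

$$\log Q_\Lambda(w)=\sum_{e\in E}q_B(e)+O(\varepsilon P),$$

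where $q_B(e)\in[0,\varepsilon]$ does not depend on $\Lambda$.

Average this relation over the $2\mathbb Z^2$ translates of $\Lambda$ inside $B$. Then let $B$ grow along a sequence for which the means of $q_B$ over horizontal and over vertical edges converge. The switches of either kind partition the sites into groups of four, so $E$ contains $|\Lambda|/4+O(P)$ of each kind. This proves (12).

We can now locate the fugacity at which the globule coexists with the solvent. Truncate the weights [13] by setting $\bar w_y(\Gamma)=\min\{w_y(\Gamma),e^{-(\beta-2)|\Gamma|}\}$. At most $2\cdot3^r$ cycles of length $r\ge4$ contain a given switch, so (12) applies to $\bar w_y$ with $\varepsilon=O(e^{-4\beta})$ for all $y$. The function

$$\psi(y)=\log y+s+p(\bar w_y)\tag{14}$$

is continuous, because (12) exhibits $p(\bar w_y)$ as a uniform limit of continuous functions. Let $y_c$ be its largest zero. Then $\log y_c=-s+O(\varepsilon)$.

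Since $w_y\ge\bar w_y$, Eqs. (9), (11) and (12) give, for large $\beta$,

$$\log W_{y_c}(\operatorname{int}\Gamma)\ge-[4s+O(\varepsilon)]|\Gamma|\ge-2|\Gamma|.$$

Hence the truncation has no effect at $y_c$, and (12) holds there for the true weights.

For $y>y_c$ we have $\psi(y)>0$. Take the hull $\Lambda_m=\{0,\dots,2m\}^2$ with ends $(0,0)$ and $(2m,2m)$. Its graph $G_{\Lambda_m}$ consists of an $m\times m$ grid and one further vertex, so $\log\tau\ge[4s+o(1)]m^2$ [10]. Therefore

$$W_y(\Lambda_m)\ge e^{[4\psi(y)+o(1)]m^2}.\tag{15}$$

We next show that thick portions of the walk are exponentially rare. Call a walk a *blob* if at most one of its columns contains a single site. Let its hull occupy $L$ columns, and put $k=P/2-L-1\ge0$. Introduce the monomer fugacity $z$, and set $h=\beta f$, $y=ze^\beta$ and $t=ze^h$. By (4), the weight of the blob is

$$z^Ne^{\beta b+hL}=t^L\,y^{N-L}\,e^{-\beta k}\prod_{\rm holes}e^{-\beta|\Gamma|},\tag{16}$$

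which increases with both $t$ and $y$.

The boundary of the hull has at least $2L$ horizontal edges and at least two vertical ones. Hence it has at most $2k+2$ vertical edges, and at most $k$ columns are disconnected. At most $2k$ pairs of adjacent columns are different. Two identical connected columns of a blob contain a plaquette of $\Lambda^\circ$, so $n\ge L-1-3k$. Euler's formula gives $|\Lambda^\circ|\le|\Lambda|-L-k$.

Insert these bounds into (8), (11) and (12). The volume terms cancel because $\psi(y_c)=0$. For $y\le y_c$ and large $\beta$, we are left with

$$y^{-L}W_y(\Lambda)\le|\Lambda|\,e^{-\delta L+4\delta-(s-3\delta)k+O(\varepsilon P)}\le C|\Lambda|\,e^{-3\delta L/4}.\tag{17}$$

The boundary consists of one or two closed curves, with at most $4k+4$ turns in total. The choices of starting points and end sites contribute a polynomial in $P$. So does the removed step, if the walk comes from a polygon. Up to this factor, and with $\theta=\delta/32$, the number of hulls with given $L,k$ is at most

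$$\sum_{j\le4k+4}\binom Pj2^j\le\theta^{-4k-4}(1+2\theta)^P\le C^{k+1}e^{\delta L/8}.$$

For $y\le y_c$ and $t\le e^{\delta/4}$, the blobs with given $L,k$ thus have total weight at most

$$\operatorname{poly}(L+k)\;e^{-3\delta L/8}\,(Ce^{-\beta})^k.\tag{18}$$

Their sum $J$, taken modulo $2\mathbb Z^2$ translations, is finite. The blobs with $k\ge2$ contribute $O(e^{-2\beta})$, even after multiplication by $N\le P^2$.

The thermodynamics now follows from a renewal decomposition [16]. Cut a walk after every site that is alone in its column. The parts are blobs, occupy disjoint ranges of columns, and have no contacts with one another. All cuts are crossed in the same direction. The rotation $(x_1,x_2)\mapsto(1-x_1,1-x_2)$ preserves the arrows, so we may take this direction to be east.

Every part other than the first and the last is then a *link*. A link enters its first column on an even row and ends at a site that is alone in its last column, and it has no other singly occupied column. Links can be concatenated freely. The parity of the starting column is immaterial, because $(x_1,x_2)\mapsto(x_1+1,-x_2)$ also preserves the arrows.

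The simplest link is a single site, of weight $t$. Any other link makes a vertical step and ends on an even row. It cannot do so within two rows, since the odd row leads back only to sites already visited. Hence it has $k\ge2$. By (18), the generating function of links is

$$I(y,t)=t+O(e^{-2\beta})\qquad(y\le y_c,\ t\le e^{\delta/4}).\tag{19}$$

For $y>y_c$ we have $I=\infty$. This follows from (15), since adding one site to the east turns each walk with hull $\Lambda_m$ into a link.

Let $y^*(h)$ be the largest $y\le y_c$ with $I(y,ye^{h-\beta})\le1$. For $y<y^*$ we have $t\le I<1$. As $h\ge0$ and $R_x$ is at most the number of occupied columns,

$$\sum_Nz^NZ_N\le J+\frac{2J^2}{1-I}<\infty.$$

For the opposite bound, let $B_N$ be the sum of $e^{\beta b+h\sum L}$ over sequences of links with $N$ sites in total. Then $Z_N\ge e^{-h}B_N$, and $B_N$ is positive and supermultiplicative. Its generating function $\sum_rI^r$ diverges for $y>y^*$. By Fekete's lemma the free energy therefore exists, and

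$$\mathcal F=\beta-\log y^*(h).$$

By (19), the equation $I(y_c,t_c)=1$ has a solution $t_c=1-O(e^{-2\beta})$. Put $h_c=\beta+\log(t_c/y_c)$, which gives (2). For $h\le h_c$ we have $y^*=y_c$, so $\mathcal F$ is constant. For $h>h_c$, $y^*$ solves $I=1$ inside the domain of convergence. The implicit function theorem shows that it is analytic, and that

$$\frac{\partial\mathcal F}{\partial h}=\frac{\sum_{\rm links}L\times\text{weight}}{\sum_{\rm links}N\times\text{weight}}=1-O(e^{-2\beta}).\tag{20}$$

In the last step, the numerator is at least 1, and only links with $k\ge2$ have $N\ne L$. Since $\log Z_N$ is convex in $h$, $\langle R_x\rangle/N$ converges to $\partial\mathcal F/\partial h$ for $0<h\ne h_c$. This establishes (3) and completes the proof.

Let us now ask how general the mechanism is. What follows is a field-theoretic derivation, not a theorem. For a strip of odd thickness $\ell$, the Euler–Maclaurin formula applied to (6) gives

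$$s\ell-\log\lambda_{\ell-1}=\tfrac12\log(1+\sqrt2)-\frac{\pi}{24\,\ell}+O(\ell^{-3}).\tag{21}$$

The entropic advantage of the rod is thus the short-distance end of a long-range attraction between the two edges. This attraction is a universal Casimir force, and it carries over to the unoriented lattice under two standard assumptions:

1. For $T<T_\theta$ the interior of the globule is a dense polymer phase, as conjectured by Duplantier and supported numerically [17]. Then $c=-2$, and $j$ strands running along a strip have boundary weight $h_j=j(j-2)/8$ [18].
2. At large scales the edges are capillary waves, with tension $\sigma$ and stiffness $\Sigma$ in units of $T$.

A strip has Casimir free energy $\pi(h_j-c/24)/\ell$ per unit length [19]. A pulled walk has $j=1$, which gives $-\pi/(24\ell)$, as in (21). Over a distance $\ell$ an edge wanders by $\sqrt{\ell/\Sigma}$, so the flat-strip potential applies locally when $\Sigma\ell\gg1$. The transfer operator for the thickness is then generated by

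$$\mathcal H=-\frac1\Sigma\frac{d^2}{d\ell^2}-\frac{\pi}{24\,\ell}+\mu\ell,\qquad\mu=\rho\log(z_c/z),\tag{22}$$

where $\rho$ is the density of the globule and $z_c$ its coexistence fugacity. If $E_0(\mu)$ is the lowest eigenvalue, the force is $\beta f=2\sigma+E_0$ and the extension per monomer is $1/(\rho\langle\ell\rangle)$.

Without the Casimir term, $E_0\propto\mu^{2/3}$ and the extension grows as $(f-f_c)^{1/2}$. This is the continuous law of the directed models [6]. With the Casimir term, a sine wave supported on $[A,2A]$ has energy at most $\pi^2/(\Sigma A^2)-\pi/(48A)$ at $\mu=0$, which is negative for large $A$. So there is a bound state whatever the short-distance forces, as in wetting with slowly decaying potentials [20]. Then $\langle\ell\rangle$ stays finite at coexistence, and the transition is first order for every $T<T_\theta$.

When the bound state is wide, a hard wall at $\ell=0$ is a good approximation. The ground state is $\ell e^{-\ell/a}$ with $a=48/(\pi\Sigma)$, which is self-consistent because $\Sigma a\approx15$. It gives

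$$\beta f_c\simeq2\sigma-\frac{\pi^2\Sigma}{2304},\qquad\text{jump of }\frac{\langle R_x\rangle}N\simeq\frac{\pi\Sigma}{72\rho}.\tag{23}$$

At $e^\beta=2.4$, Grassberger and Hsu [4] measured $\sigma=0.119$ and $\rho=0.84$. Taking $\Sigma\approx\sigma$, we obtain a jump of about $0.006$ and a thickness of about 190 lattice spacings. Resolving it requires $N\gg\rho\langle\ell\rangle/|E_0|\approx3\times10^5$. Their chains had $10^3$–$10^4$ monomers, and such thicknesses are far beyond the reach of transfer matrices. The earlier data should therefore look continuous.

The argument also offers a test. A pulled ring has $j=2$, so its edges repel with potential $\pi/(12\ell)$ and its transition should be continuous.

To conclude, we have proved that a planar SAW with nearest-neighbour attraction unfolds through a first-order transition at low temperature. Dimension two and degenerate ground states therefore do not imply a continuous transition, contrary to the rule proposed in Ref. [3]. On the Manhattan lattice the intermediate rectangles do not survive in the thermodynamic limit. The phase boundary is re-entrant, with initial slope exactly $\mathcal G/\pi$. The proof gives no useful value of $T_0$ and does not cover the unoriented lattice. There, and at higher temperatures, first order rests on the two assumptions leading to (22).

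---

[1] B. J. Haupt, T. J. Senden and E. M. Sevick, Langmuir **18**, 2174 (2002).

[2] A. Halperin and E. B. Zhulina, Europhys. Lett. **15**, 417 (1991).

[3] D. Marenduzzo, A. Maritan, A. Rosa and F. Seno, Phys. Rev. Lett. **90**, 088301 (2003); cond-mat/0206105.

[4] P. Grassberger and H.-P. Hsu, Phys. Rev. E **65**, 031807 (2002).

[5] J. Zhou, Z.-C. Ou-Yang and H. Zhou, arXiv:0801.0934.

[6] A. Rosa *et al.*, Phys. Rev. E **67**, 041802 (2003); R. Brak *et al.*, J. Phys. A **42**, 085001 (2009).

[7] M. Wittkop, S. Kreitmeier and D. Göritz, Comput. Polym. Sci. **5**, 187 (1995), as discussed in Ref. [4].

[8] D. Ioffe and Y. Velenik, Commun. Math. Phys. **313**, 209 (2012).

[9] R. M. Bradley, Phys. Rev. A **39**, 3738 (1989).

[10] P. W. Kasteleyn, Physica **29**, 1329 (1963); B. Duplantier and F. David, J. Stat. Phys. **51**, 327 (1988). The $m\times m$ grid has $e^{[4\mathcal G/\pi+o(1)]m^2}$ spanning trees.

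[11] H. N. V. Temperley, in *Combinatorics*, LMS Lecture Note Series **13** (1974); R. Kenyon, J. Propp and D. Wilson, Electron. J. Combin. **7**, R25 (2000).

[12] E. H. Lieb, J. Math. Phys. **8**, 2339 (1967).

[13] M. Zahradník, Commun. Math. Phys. **93**, 559 (1984).

[14] T. Feder and M. Mihail, Proc. 24th ACM STOC, 26 (1992); R. Pemantle and Y. Peres, Combin. Probab. Comput. **23**, 140 (2014). The form used here is the stochastic covering property, applied to an auxiliary edge joining the two vertices.

[15] R. Fernández, P. A. Ferrari and N. L. Garcia, Ann. Probab. **29**, 902 (2001); R. Bubley and M. Dyer, Proc. 38th IEEE FOCS, 223 (1997).

[16] H. Kesten, J. Math. Phys. **4**, 960 (1963).

[17] B. Duplantier, Phys. Rev. Lett. **71**, 4274 (1993); M. Baiesi, E. Orlandini and A. L. Stella, Phys. Rev. Lett. **96**, 040602 (2006).

[18] B. Duplantier and H. Saleur, Nucl. Phys. B **290**, 291 (1987); P. A. Pearce and J. Rasmussen, J. Stat. Mech. P02015 (2007).

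[19] H. W. J. Blöte, J. L. Cardy and M. P. Nightingale, Phys. Rev. Lett. **56**, 742 (1986); I. Affleck, Phys. Rev. Lett. **56**, 746 (1986).

[20] D. M. Kroll and R. Lipowsky, Phys. Rev. B **28**, 5273 (1983).
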